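# A Short Proof of the Coding Theorems for Arbitrarily Varying Channels with Causal Side Information at the Encoder

Claude

*Autonomous unpublished manuscript*

## Abstract

Pereg and Steinberg bounded the random code and deterministic code capacities of the arbitrarily varying channel with causal side information at the encoder, under input and state constraints. They determined these capacities when only the jammer is constrained, assuming non-symmetrizability in the deterministic case. We give a short, self-contained proof of their theorems.

The main step converts non-symmetrizability into an antisymmetric single-letter score, so that the decoder chooses between two codewords by the sign of a sum. The proof uses no compound channel, robustification, elimination, type counting, or earlier coding theorem. It also gives the deterministic bound under a per-message input constraint, in place of a message-averaged one.

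We then derive their bounds for the arbitrarily varying degraded broadcast channel from the single-user argument.

## Introduction

A communication link may suffer interference that follows no known law and changes from symbol to symbol. Blackwell, Breiman and Thomasian [4] modelled this by the arbitrarily varying channel (AVC), where a jammer picks the state sequence. They found its capacity for random codes, whose encoder and decoder share randomness hidden from the jammer. Ahlswede [1] showed by his elimination technique that deterministic codes achieve either the same capacity or no positive rate.

Ericson [10] showed that symmetrizability forces the second alternative, and Csiszár and Narayan [8] proved the converse. Csiszár and Narayan also treated input and state constraints [7, 8]. Kosut and Kliewer [13] later recast the deterministic construction as a one-shot bound. Theirs is the simplest proof of the theorem of [8] known to us.

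Causal side information (SI) at the encoder goes back to Shannon [17]. The unconstrained AVC with causal SI appears in [6, Problem 12.18], and Ahlswede [2] treated non-causal SI by his robustification technique. The arbitrarily varying broadcast channel was studied by Jahn [12], and the degraded broadcast channel with i.i.d. states and SI by Steinberg [19].

Pereg and Steinberg [14] combined causal SI with constraints, and also with degraded broadcasting; see [15, 16] for extensions. For random codes, they construct a compound channel code by typicality and then robustify it, once for the error and once for the cost. For deterministic codes, they add elimination and invoke the theorem of [8].

In this work we prove their main results directly: Theorems 10 and 12 of [14] for one user, and Theorem 18 for two users.

The deepest part of the existing argument is the test that decides between two plausible codewords. In [8] and [13], the decoder searches for a state sequence whose joint type with the two codewords and the output meets a divergence condition. A compactness argument shows that the two codewords cannot both pass, and type counting shows that the true one usually does. We replace this test by

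$$\sum_{i=1}^n h(u_i,v_i,y_i)>0,\qquad\text{where } h(u,v,y)=-h(v,u,y).$$

Two codewords cannot both pass, by antisymmetry, and the true one passes by Hoeffding's inequality. The score $h$ is the point nearest the origin in a convex set, and non-symmetrizability says that this set misses the origin. The codewords are i.i.d., and nothing is required of their types.

We have not found this comparison score in the literature. The other ingredients have known sources:

- Threshold decoding for the AVC is from [4, 7]. We obtain the metric and the input distribution together, from a variational formula for mutual information of the kind used by Blahut [5].
- Listing candidates, comparing them in pairs, and treating earlier and later codewords separately are from [8]. Our error analysis is a version of that of [13, Theorem 1].
- Separating hyperplanes were applied to the AVC under the maximal error criterion by Ahlswede and Wolfowitz [3].
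- The converses are the usual Fano arguments [17, 19].

Chapter 1 treats the constrained single-user channel and Chapter 2 the broadcast channel. All proofs are in the appendices.

# Chapter 1. Causal Side Information and Constraints

## 1.1 Definitions and Previous Results

### 1.1.1 Notation

All alphabets are finite, and logarithms are to base 2. Boldface letters denote sequences of length $n$, and $s^i=(s_1,\dots,s_i)$. A bar denotes an average over positions, as in $\bar g(\mathbf u,\mathbf y)=\frac1n\sum_i g(u_i,y_i)$.

Besides textbook facts on information measures and convex sets, we use two results.

*Minimax theorem* [18]. Let $\mathcal G$ and $\mathcal Q$ be nonempty convex subsets of Euclidean spaces, with $\mathcal Q$ compact. If $B$ is bilinear, then $\inf_{q\in\mathcal Q}\sup_{G\in\mathcal G}B(G,q)=\sup_{G\in\mathcal G}\min_{q\in\mathcal Q}B(G,q)$.

*Hoeffding's inequality* [11]. The average of $n$ independent variables in $[-b,b]$ deviates from its mean by $\delta$ or more, in a given direction, with probability at most $e^{-n\delta^2/(2b^2)}$.

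### 1.1.2 Channel Description and Coding

The channel $W(y|x,s)$ is memoryless, with alphabets $\mathcal X,\mathcal S,\mathcal Y$. A *code* of length $n$ and rate $R$ has $M\ge 2^{nR}$ messages, causal encoding maps $x_i=f_i(m,s^i)$, and a decoder that sees only $\mathbf y$. A *random code* is a code indexed by a random variable $\gamma$ known to both ends.

We write $P_e(\mathbf s)$ for the error probability under the state sequence $\mathbf s$. It is averaged over the messages, and also over $\gamma$ for a random code.

### 1.1.3 Input and State Constraints

Fix costs $\phi:\mathcal X\to[0,\infty)$ and $l:\mathcal S\to[0,\infty)$, and limits $\Omega,\Lambda>0$. As in [14], there are letters $x_0,s_0$ with $\phi(x_0)=l(s_0)=0$. Call $\mathbf s$ *admissible* if $\bar l(\mathbf s)\le\Lambda$, and put

$$\mathcal Q=\{q:\ \mathbb E_q\,l(S)\le\Lambda\}.$$

The empirical distribution of an admissible sequence lies in $\mathcal Q$.

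The *per-message* input constraint requires $\mathbb E_\gamma\,\bar\phi(\mathbf x)\le\Omega$ for each message and each admissible $\mathbf s$. The weaker *average* constraint also averages over the messages. In [14] the jammer may use any distribution on admissible sequences. This is equivalent, since error and cost are linear in that distribution.

### 1.1.4 Capacity under Constraints

A rate is *achievable* if there are codes of that rate, for all large $n$, that obey the input constraint and have $\max_{\mathbf s}P_e(\mathbf s)\to0$. The maximum is over admissible $\mathbf s$. The supremum of achievable rates is denoted by $\mathbb C$ for deterministic codes and by $\mathbb C^\star$ for random codes. The theorems below hold under either input constraint.

### 1.1.5 In the Absence of Side Information

Consider a channel $V(y|u,s)$. Let $I(p,q)=I(U;Y)$ for $(U,S,Y)\sim p(u)q(s)V(y|u,s)$. A kernel $J(s|u)$ *symmetrizes* $V$ if

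$$\sum_sJ(s|v)V(y|u,s)=\sum_sJ(s|u)V(y|v,s)\qquad\text{for all }u,v,y.$$

Define

$$\widetilde\Lambda(p)=\min_{J\text{ symmetrizes }V}\ \sum_{u,s}p(u)J(s|u)l(s).$$

If no such $J$ exists, $V$ is *non-symmetrizable* and $\widetilde\Lambda\equiv\infty$. Otherwise $\widetilde\Lambda$ is concave and continuous, being a minimum of linear functions over a compact set.

The direct part of the theorem of [8] says that deterministic codes achieve rates below $\min_{q\in\mathcal Q}I(p,q)$ when $\widetilde\Lambda(p)>\Lambda$. We do not assume this result. The argument of Appendix A.6 reproves it.

### 1.1.6 In the Presence of Side Information

A map $\xi:\mathcal U\times\mathcal S\to\mathcal X$ defines the Shannon strategy channel $V^\xi(y|u,s)=W(y|\xi(u,s),s)$. Take $I$ and $\widetilde\Lambda$ with respect to $V^\xi$, and set

$$\Phi(p,q)=\sum_{u,s}p(u)q(s)\phi(\xi(u,s)),\qquad \Phi_{\max}(p)=\max_{q\in\mathcal Q}\Phi(p,q).$$

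The bounds of [14] are

$$\begin{aligned}
\mathsf R^\star_{up}&=\inf_{q\in\mathcal Q}\ \sup\{I(p,q):\ \Phi(p,q)\le\Omega\},\\
\mathsf R^\star_{low}&=\inf_{q\in\mathcal Q}\ \sup\{I(p,q):\ \Phi_{\max}(p)\le\Omega\},\\
\mathsf R_{low}&=\inf_{q\in\mathcal Q}\ \sup\{I(p,q):\ \Phi_{\max}(p)\le\Omega,\ \widetilde\Lambda(p)>\Lambda\}.
\end{aligned}$$

Each supremum ranges over all $\mathcal U,\xi,p$, and an empty supremum is $0$.

## 1.2 Results

Lemmas 1 and 3 apply to an arbitrary channel $V(y|u,s)$. In both, $\mathbf U$ is i.i.d. with law $p$, and $\mathbf Y$ is the output of $V$ for input $\mathbf U$ and a fixed state sequence $\mathbf s$. The pairs $(U_i,Y_i)$ are therefore independent.

### 1.2.1 Random Code Capacity

The first lemma provides a test that recognizes the transmitted codeword.

**Lemma 1 (List test).** Let $\mathcal K$ be a nonempty convex set of input distributions, and let $R<\inf_{q\in\mathcal Q}\sup_{p\in\mathcal K}I(p,q)$. There are $p\in\mathcal K$, $c>0$ and sets $\mathcal T_n\subseteq\mathcal U^n\times\mathcal Y^n$ such that

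$$\Pr\{(\mathbf U,\mathbf Y)\notin\mathcal T_n\}\le e^{-cn}\qquad\text{for every admissible }\mathbf s,\tag{1}$$

$$\Pr\{(\mathbf U,\mathbf y)\in\mathcal T_n\}\le 2^{-nR}e^{-cn}\qquad\text{for every fixed }\mathbf y.\tag{2}$$

The proof is in Appendix A.2.

**Theorem 2** ([14, Theorem 10]).

1. $\mathsf R^\star_{low}\le\mathbb C^\star\le\mathsf R^\star_{up}$.
2. If $\Omega\ge\max\phi$, then $\mathbb C^\star=\mathsf R^\star_{low}=\mathsf R^\star_{up}$.

The proof is in Appendix A.3.

### 1.2.2 Deterministic Code Capacity

Without shared randomness, the jammer can make a false codeword pass the list test. The next lemma shows that the transmitted codeword still beats any given rival, however the states are tailored to that rival.

**Lemma 3 (Comparison test).** Suppose that $p(u)>0$ for all $u$ and that $\widetilde\Lambda(p)>\Lambda$. There are $c>0$ and a function $h$ with $h(u,v,y)=-h(v,u,y)$ such that

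$$\Pr\{\bar h(\mathbf U,\mathbf v,\mathbf Y)\le0\}\le e^{-cn}\qquad\text{for every }\mathbf v\in\mathcal U^n\text{ and every admissible }\mathbf s.\tag{3}$$

The proof is in Appendix A.4. To fix one codebook for all state sequences, we use a standard Chernoff bound (compare [8, Lemma A1] and [13]), proved in Appendix A.5.

**Lemma 4.** Let $F_m\in[0,1]$ be a function of random variables $Z_1,\dots,Z_m$, and let $\mu_m=\mathbb E[F_m|Z_1,\dots,Z_{m-1}]$, for $1\le m\le M$. For every $t>0$, with probability at least $1-2^{-t}$,

$$\sum_mF_m\le2\sum_m\mu_m+t.$$

**Theorem 5** (cf. [14, Theorem 12]).

1. $\mathbb C\ge\mathsf R_{low}$.
2. If $\Omega\ge\max\phi$ and $V^\xi$ is non-symmetrizable for some $\xi$, then $\mathbb C=\mathbb C^\star=\mathsf R^\star_{low}=\mathsf R^\star_{up}>0$.

The proof is in Appendix A.6. The statement in [14] assumes that $\max_p\widetilde\Lambda(p)\ne\Lambda$ for every $\xi$, and its first part concerns only the average input constraint. Neither restriction is needed here.

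## 1.3 Example

Take the noisy typewriter of [14], with no input constraint. Here $Y=X+KS \bmod 3$, with $S\in\{1,2\}$ and $K\sim\text{Bernoulli}(\theta)$. Let $U$ be uniform on $\{0,1,2\}$ and $\xi(u,s)=u+s \bmod 3$. In either state, $Y$ is uniform and $Y\ne U$. Hence the score

$$h(u,v,y)=\mathbf 1\{y=v\}-\mathbf 1\{y=u\}$$

satisfies $\mathbb E\,h(U,v,Y)=1/3$ for every $v$ and $s$. The comparison test prefers the codeword that agrees with the output in fewer positions.

If $J$ symmetrized $V^\xi$, drawing $v$ uniformly and $s\sim J(\cdot|v)$ would give $h$ mean zero. So $V^\xi$ is non-symmetrizable. Since $H(Y|U)\le1$, Theorem 5 gives $\mathbb C=\mathbb C^\star\ge\log3-1$ for all $\theta$ and $\Lambda$.

# Chapter 2. The Arbitrarily Varying Degraded Broadcast Channel

## 2.1 Definitions and Previous Results

There are now two outputs and no constraints, so $\mathcal Q$ contains every state distribution. The marginal channels satisfy

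$$W_2(y_2|x,s)=\sum_{y_1}W_1(y_1|x,s)D(y_2|y_1)$$

for some kernel $D$. The encoder sends $x_i=f_i(m_1,m_2,s^i)$, and receiver $j$ estimates $m_j$, which takes at least $2^{nR_j}$ values. An error occurs if either estimate is wrong. The closures of the sets of achievable rate pairs are denoted by $\mathbb C_B$ for deterministic codes and by $\mathbb C_B^\star$ for random codes.

For $(U_1,U_2,S)\sim p(u_1,u_2)q(s)$ and $X=\xi(U_1,U_2,S)$, let

$$\mathcal R(p,\xi,q)=\{(R_1,R_2)\ge0:\ R_1\le I_q(U_1;Y_1|U_2),\ R_2\le I_q(U_2;Y_2)\}.$$

Steinberg [19] showed that the union of these sets over $p,\xi$ is the capacity region for i.i.d. states with law $q$. The bounds of [14] are

$$\mathsf R_{in}=\bigcup_{p,\xi}\bigcap_q\mathcal R(p,\xi,q),\qquad \mathsf R_{out}=\bigcap_q\bigcup_{p,\xi}\mathcal R(p,\xi,q).$$

*Condition $\mathscr T$* of [14] asks for a map $\xi$, a set $\mathcal D$ of distributions, and a law $q^*$ with two properties:

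- Restricting the unions to this $\xi$ and to $p\in\mathcal D$ changes neither region.
- For every $p\in\mathcal D$, the law $q^*$ minimizes both mutual informations.

## 2.2 Results

**Theorem 6** ([14, Theorem 18]).

1. $\mathsf R_{in}\subseteq\mathbb C_B^\star\subseteq\mathsf R_{out}$.
2. Under Condition $\mathscr T$, the three regions are equal.

The proof is in Appendix B.1. For completeness we also record the deterministic consequence. Its proof, in Appendix B.2, is Ahlswede's elimination argument [1], and we claim nothing new for it.

**Corollary 7** ([14, Theorem 20 and Corollary 21]). If $\mathbb C_B$ has nonempty interior, then $\mathbb C_B=\mathbb C^\star_B$. The interior is nonempty if $W_2(y_2|\xi'(u,s),s)$ is non-symmetrizable for some $\xi'$. If Condition $\mathscr T$ holds as well, then $\mathbb C_B=\mathsf R_{in}=\mathsf R_{out}$.

# Appendix A. Input and State Constraints: Proofs

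## A.1 The Strategy Alphabet

Let $\mathcal U=\mathcal X^{\mathcal S}$ be the set of all maps from states to inputs, with $\xi(u,s)=u(s)$ and $V=V^\xi$. This one choice suffices in all three bounds.

Indeed, given any $\mathcal U',\xi',p'$, let $p$ be the image of $p'$ under $u'\mapsto\xi'(u',\cdot)$. The channel and the cost depend on $u'$ only through its image, so $I$ and $\Phi$ are unchanged. A kernel that symmetrizes $V$ pulls back to one that symmetrizes $V^{\xi'}$ at the same cost, so $\widetilde\Lambda$ does not decrease. Likewise, $V$ is non-symmetrizable if some $V^{\xi'}$ is.

We use this alphabet in the proofs of Theorems 2 and 5. We prove lower bounds under the per-message constraint and the upper bound under the average constraint, which covers both cases.

## A.2 Proof of Lemma 1

Consider pairs $(p,g)$, with $p\in\mathcal K$ and $g:\mathcal U\times\mathcal Y\to\mathbb R$, such that

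$$\sum_up(u)2^{g(u,y)}\le1\qquad\text{for all }y.\tag{4}$$

The arrays $G(u,y)=p(u)g(u,y)$ form a convex set $\mathcal G$. To mix pairs $(p_j,g_j)$ with weights $\lambda_j$, put $p=\sum\lambda_jp_j$ and $g=\sum\lambda_jp_jg_j/p$, with $g=0$ where $p=0$. Convexity of the exponential gives $p2^g\le\sum\lambda_jp_j2^{g_j}$, so (4) is preserved.

The mean of $g(U,Y)$ under the state law $q$ is the bilinear form

$$B(G,q)=\sum_{u,s,y}q(s)V(y|u,s)G(u,y).$$

Given $p$ and $q$, let $r(u,y)=P_{Y|U}(y|u)/P_Y(y)$, with $r=0$ where $P_Y(y)=0$. For $0<t<1$, the function $g=\log(1-t+tr)$ satisfies (4) and has mean at least $I(p,q)+\log t$. Hence $\inf_q\sup_GB(G,q)>R$. By the minimax theorem, a single pair $(p,g)$ has $B(G,q)\ge R+2\delta$ for all $q\in\mathcal Q$ and some $\delta>0$.

Put $\mathcal T_n=\{(\mathbf u,\mathbf y):\bar g(\mathbf u,\mathbf y)\ge R+\delta\}$. The mean of $\bar g(\mathbf U,\mathbf Y)$ is $B(G,q)$, with $q$ the empirical distribution of $\mathbf s$. So Hoeffding's inequality gives (1). By (4), $\mathbb E\,2^{n\bar g(\mathbf U,\mathbf y)}\le1$, so Markov's inequality gives (2). ∎

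## A.3 Proof of Theorem 2

### Part 1: Lower Bound

Let $0<R<\mathsf R^\star_{low}$, and apply Lemma 1 to $\mathcal K=\{p:\Phi_{\max}(p)\le\Omega\}$. The shared randomness is a codebook $\mathbf U_1,\dots,\mathbf U_M$ of $M=\lceil2^{nR}\rceil$ words, with all letters i.i.d. according to $p$.

To send $m$, transmit $\xi(U_{m,i},s_i)$ at time $i$. For admissible $\mathbf s$ with empirical distribution $q$, the expected cost is $\Phi(p,q)\le\Omega$.

The decoder outputs the unique $k$ with $(\mathbf U_k,\mathbf Y)\in\mathcal T_n$, and an arbitrary message if there is no unique such $k$. The untransmitted words are independent of $\mathbf Y$, so (1) and (2) give

$$P_e(\mathbf s)\le e^{-cn}+(M-1)2^{-nR}e^{-cn}\le2e^{-cn}.\tag{5}$$

### Part 1: Upper Bound

Let $R$ be achievable and fix $q\in\mathcal Q$. Draw the states i.i.d. from

$$q_n=(1-n^{-1/4})q+n^{-1/4}\delta_{s_0},$$

where $\delta_{s_0}$ is the point mass at $s_0$. Their mean cost is at most $\Lambda-\Lambda n^{-1/4}$, so by Hoeffding's inequality they are admissible with probability $1-o(1)$. With a uniform message $\mathsf M$, the code therefore has error probability $o(1)$ and expected cost at most $\Omega+o(1)$.

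Let $U_i=f_{\gamma,i}(\mathsf M,S^{i-1},\cdot)\in\mathcal X^{\mathcal S}$ be the strategy in force at time $i$. Denote its law by $p_i$, and put $p^{(n)}=\frac1n\sum_ip_i$. Since $S_i$ is independent of $(\gamma,\mathsf M,S^{i-1},Y^{i-1})$, the variables $(\gamma,\mathsf M,Y^{i-1})$, $U_i$, $Y_i$ form a Markov chain. Fano's inequality and concavity of mutual information in the input law give

$$nR-o(n)\le I(\mathsf M;\mathbf Y|\gamma)\le\sum_iI(\gamma,\mathsf M,Y^{i-1};Y_i)\le\sum_iI(p_i,q_n)\le nI(p^{(n)},q_n).$$

The expected cost equals $\Phi(p^{(n)},q_n)$. A limit point $p$ of $p^{(n)}$ thus satisfies $R\le I(p,q)$ and $\Phi(p,q)\le\Omega$. As $q$ was arbitrary, $R\le\mathsf R^\star_{up}$.

### Part 2

If $\Omega\ge\max\phi$, the cost conditions in both bounds hold for every $p$, so the bounds are equal. ∎

## A.4 Proof of Lemma 3

For each distribution $\pi(v,s)$ on $\mathcal U\times\mathcal S$ with $\mathbb E_\pi l(S)\le\Lambda$, define

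$$P_\pi(u,v,y)=p(u)\sum_s\pi(v,s)V(y|u,s),\qquad A_\pi(u,v,y)=P_\pi(u,v,y)-P_\pi(v,u,y).$$

We claim that $A_\pi\ne0$. Otherwise $P_\pi$ is symmetric in $u$ and $v$. Its $v$-marginal then equals its $u$-marginal $p$, so $\pi(v,s)=p(v)J(s|v)$ for some kernel $J$. Dividing $A_\pi=0$ by $p(u)p(v)$ shows that $J$ symmetrizes $V$. Its cost is at most $\Lambda$, contrary to $\widetilde\Lambda(p)>\Lambda$.

The arrays $A_\pi$ thus form a compact convex set that misses the origin. Let $h$ be its point of least Euclidean norm. Then $h$ is antisymmetric, and for every $\pi$,

$$2\langle P_\pi,h\rangle=\langle A_\pi,h\rangle\ge\|h\|^2>0.$$

Given $\mathbf v$ and an admissible $\mathbf s$, let $\pi$ be the empirical distribution of the pairs $(v_i,s_i)$. Then $\bar h(\mathbf U,\mathbf v,\mathbf Y)$ is an average of independent bounded terms, with mean $\langle P_\pi,h\rangle\ge\|h\|^2/2$. Hoeffding's inequality gives (3). ∎

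## A.5 Proof of Lemma 4

Since $2^x\le1+x$ on $[0,1]$, we have $\mathbb E[2^{F_m}|Z_1,\dots,Z_{m-1}]\le1+\mu_m\le2^{2\mu_m}$. Successive conditioning gives $\mathbb E\,2^{\sum_m(F_m-2\mu_m)}\le1$, and Markov's inequality finishes the proof. ∎

## A.6 Proof of Theorem 5

### Part 1

Let $0<R<\mathsf R_{low}$, and consider the convex set

$$\mathcal K=\{p:\ p(u)>0\text{ for all }u,\ \ \Phi_{\max}(p)<\Omega,\ \ \widetilde\Lambda(p)>\Lambda\}.$$

It is dense in the set of distributions allowed in $\mathsf R_{low}$. To see this, choose $p_0$ of full support, so concentrated on the constant strategy $x_0$ that $\Phi_{\max}(p_0)<\Omega$. For any allowed $p$, the mixture $(1-t)p+tp_0$ lies in $\mathcal K$ for all small $t>0$.

Since $I$ is continuous, Lemma 1 applies to $\mathcal K$ and yields $p$ and $\mathcal T_n$. Lemma 3 then yields $h$.

*Codebook Generation.* Draw $\mathbf U_1,\dots,\mathbf U_M$ as in Appendix A.3, with $M=\lceil2^{nR}\rceil$.

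*Encoding.* At time $i$, transmit $\xi(U_{m,i},s_i)$, unless this would raise the accumulated cost above $n\Omega$. In that case transmit $x_0$. This rule is causal and meets the input constraint for every message and state sequence.

*Decoding.* List all $k$ with $(\mathbf U_k,\mathbf y)\in\mathcal T_n$. Output the listed $m$ for which $\bar h(\mathbf U_m,\mathbf U_k,\mathbf y)>0$ for every other listed $k$. By antisymmetry there is at most one such $m$. If there is none, output $1$.

*Analysis of Probability of Error.* Fix an admissible $\mathbf s$. Let $\Pr_{\mathbf u}$ denote the law of the output of $V$ for input $\mathbf u$ and states $\mathbf s$. Define

$$\begin{aligned}
\alpha(\mathbf u)&=\mathbf 1\Big\{\textstyle\sum_i\phi(\xi(u_i,s_i))>n\Omega\Big\}+\Pr\nolimits_{\mathbf u}\{(\mathbf u,\mathbf Y)\notin\mathcal T_n\},\\
\beta(\mathbf u,\mathbf v)&=\Pr\nolimits_{\mathbf u}\{(\mathbf v,\mathbf Y)\in\mathcal T_n,\ \bar h(\mathbf u,\mathbf v,\mathbf Y)\le0\},\\
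a(\mathbf v)&=\mathbb E\,\beta(\mathbf U,\mathbf v).
\end{aligned}$$

Thus $\alpha$ bounds the chance that the transmitted word fails on its own, and $\beta$ is the chance that a rival blocks it. With $\tau=e^{-cn}$ for a small enough $c>0$, independent of $\mathbf s$, we have

$$\mathbb E\,\alpha(\mathbf U)\le2\tau,\qquad M\,\mathbb E\,a(\mathbf U)\le2\tau,\qquad a(\mathbf v)\le\tau\ \text{ for all }\mathbf v.\tag{6}$$

The first bound follows from (1) and from Hoeffding's inequality for the cost, whose mean is at most $\Phi_{\max}(p)<\Omega$. The second follows from (2) and $M\le2\cdot2^{nR}$. The third follows from (3).

If the indicator in $\alpha(\mathbf U_m)$ is zero, the encoder never departs from its strategy. By the union bound, the error probability of message $m$ is therefore at most $F_m+F_m'$, where

$$F_m=\min\Big\{1,\ \alpha(\mathbf U_m)+\sum_{k<m}\beta(\mathbf U_m,\mathbf U_k)\Big\}$$

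and $F_m'$ is the same expression with the sum over $k>m$.

Apply Lemma 4 three times, with $t=n^2$.

1. For the independent variables $a(\mathbf U_k)/\tau\in[0,1]$, the lemma and (6) give
$$A:=\sum_ka(\mathbf U_k)\le(n^2+4)\tau.$$
2. Given $\mathbf U_1,\dots,\mathbf U_{m-1}$, the mean of $F_m$ is at most $2\tau+\sum_{k<m}a(\mathbf U_k)\le2\tau+A$. Hence
$$\sum_mF_m\le2M(2\tau+A)+n^2.$$
3. Revealing the codewords in reverse order gives the same bound for $\sum_mF_m'$.

Outside a set of codebooks of probability $3\cdot2^{-n^2}$, all three bounds hold, and then

$$P_e(\mathbf s)\le4(n^2+6)e^{-cn}+2n^22^{-nR}.\tag{7}$$

There are at most $|\mathcal S|^n$ admissible sequences, and $3|\mathcal S|^n2^{-n^2}<1$ for large $n$. So one codebook satisfies (7) for all of them, and $R$ is achievable.

### Part 2

By Appendix A.1, $V$ is non-symmetrizable. Hence $\widetilde\Lambda\equiv\infty$ and $\mathsf R_{low}=\mathsf R^\star_{low}$. Part 1 and Theorem 2 give

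$$\mathsf R^\star_{low}\le\mathbb C\le\mathbb C^\star=\mathsf R^\star_{low}=\mathsf R^\star_{up}.$$

For positivity, let $p$ be uniform. If $I(p,q)=0$, then $\sum_sq(s)V(y|u,s)$ does not depend on $u$, and $J(s|u)=q(s)$ symmetrizes $V$. So $I(p,\cdot)$ is positive on the compact set $\mathcal Q$, and by continuity its minimum is positive. ∎

# Appendix B. Degraded Broadcast Channel: Proofs

## B.1 Proof of Theorem 6

### Part 1: Inner Bound

Fix $p$ and $\xi$. By the usual functional representation [9], we may take $U_1$ and $U_2$ independent. Namely, write $U_1=F(U_2)$, where $F$ is a random map, independent of $(U_2,S)$, with $F(u_2)\sim p(\cdot|u_2)$. Using $F$ in place of $U_1$ changes neither mutual information.

With independence, $I_q(U_1;Y_1|U_2)=I_q(U_1;U_2,Y_1)$. By degradedness, $I_q(U_2;Y_1)\ge I_q(U_2;Y_2)$. Let

$$R_1<\min_qI_q(U_1;Y_1|U_2),\qquad R_2<\min_qI_q(U_2;Y_2).$$

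If either minimum is zero, give that user a single message and skip its decoding.

Consider the three single-user channels with state $s$,

$$U_2\to Y_2,\qquad U_2\to Y_1,\qquad U_1\to(U_2,Y_1),$$

in each of which the other input acts as memoryless noise. Apply Lemma 1 to them at rates $R_2,R_2,R_1$, with $\mathcal K$ consisting of the given input law alone.

Draw an independent i.i.d. codebook for each user, and transmit $\xi(u_{1,i}(m_1),u_{2,i}(m_2),s_i)$. Both receivers decode $m_2$ as in Appendix A.3. Receiver 1 then decodes $m_1$ from $\mathbf Y_1$ and the decoded word of user 2.

An error requires one of the three single-user decoders to fail, the third being supplied with the true word of user 2. For fixed states and messages, the other user's transmitted word is i.i.d. and independent of the codebook being decoded. So (5) bounds each of the three probabilities. Taking closures gives $\mathsf R_{in}\subseteq\mathbb C_B^\star$.

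### Part 1: Outer Bound

Let $(R_1,R_2)$ be achievable, and draw the states i.i.d. from any $q$. Each receiver's error probability depends only on its marginal channel, so we may assume that $Y_2$ is produced from $Y_1$ by $D$. With uniform messages $\mathsf M_1,\mathsf M_2$, put

$$U_{2,i}=(\gamma,\mathsf M_2,Y_1^{i-1}),\qquad U_{1,i}=f_{\gamma,i}(\mathsf M_1,\mathsf M_2,S^{i-1},\cdot)\in\mathcal X^{\mathcal S}.$$

This pair is independent of $S_i$, and $X_i=U_{1,i}(S_i)$. Fano's inequality gives

$$\begin{aligned}
nR_2-o(n)&\le\sum_iI(\gamma,\mathsf M_2,Y_2^{i-1};Y_{2,i})\le\sum_iI(U_{2,i};Y_{2,i}),\\
nR_1-o(n)&\le\sum_iI(\mathsf M_1;Y_{1,i}|U_{2,i})\le\sum_iI(U_{1,i};Y_{1,i}|U_{2,i}).
\end{aligned}$$

The first line uses that $Y_2^{i-1}$ is obtained from $Y_1^{i-1}$ through independent noise. The second uses the Markov chain $(\mathsf M_1,U_{2,i})$, $U_{1,i}$, $Y_{1,i}$.

Take an independent uniform time $T$, and set $U_1=U_{1,T}$ and $U_2=(T,U_{2,T})$. This places $(R_1,R_2)$ in the closure of $\bigcup_{p,\xi}\mathcal R(p,\xi,q)$.

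That union is closed. First, $U_1$ can always be replaced by the strategy $\xi(U_1,U_2,\cdot)\in\mathcal X^{\mathcal S}$ without changing either information. Then Carathéodory's theorem reduces $U_2$ to $|\mathcal X|^{|\mathcal S|}+2$ values while preserving the law of $U_1$, $H(Y_2|U_2)$ and $I(U_1;Y_1|U_2)$. So $p$ may be confined to a compact set, on which both informations are continuous.

Since $q$ was arbitrary, $\mathbb C_B^\star\subseteq\mathsf R_{out}$.

### Part 2

Under Condition $\mathscr T$,

$$\mathsf R_{out}\subseteq\bigcup_{p\in\mathcal D}\mathcal R(p,\xi,q^*)=\bigcup_{p\in\mathcal D}\bigcap_q\mathcal R(p,\xi,q)\subseteq\mathsf R_{in}.\qquad∎$$

## B.2 Proof of Corollary 7

Suppose that $\mathbb C_B$ has nonempty interior, and let $(R_1,R_2)$ be achievable by random codes. Fix $\varepsilon>0$. For large $n$, take two codes with error at most $\varepsilon$:

- a random code of length $n$ and rates $(R_1,R_2)$;
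- a deterministic code of length $\nu=\lceil\sqrt n\rceil$ and fixed positive rates.

Draw $n^2$ independent triples $(a_j,b_j,\gamma_j)$. Here $(a_j,b_j)$ is a uniform message pair of the short code, and $\gamma_j$ is a sample of the shared randomness. With probability $1-o(1)$, the $a_j$ are distinct and the $b_j$ are distinct.

Make $j$ part of the message of user 2. Send $(a_j,b_j)$ with the short code, from which each receiver recovers $j$. Then send $(m_1,m_2)$ with code $\gamma_j$.

For a fixed state sequence, let $F_j$ be the probability that either stage fails, with the second stage decoded using the true $j$. The $F_j$ are independent, with means at most $2\varepsilon$. By Lemma 4, their average exceeds $5\varepsilon$ with probability at most $2^{-\varepsilon n^2}$.

A union bound over the $|\mathcal S|^{\nu+n}$ state sequences gives a deterministic code with error at most $5\varepsilon$. Other block lengths are reached by padding, and $\nu=o(n)$. Hence $\mathbb C_B^\star\subseteq\mathbb C_B$, and the reverse inclusion is immediate.

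Finally, a kernel that symmetrizes $W_1(y_1|\xi'(u,s),s)$ also symmetrizes $W_2(y_2|\xi'(u,s),s)$, as is seen by applying $D$. If the latter channel is non-symmetrizable, both users therefore have positive capacity by Theorem 5. Time sharing shows that $\mathbb C_B$ has nonempty interior. The last assertion follows from Theorem 6. ∎
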